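# Correlated Equilibrium in Cournot Markets with Concave Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** With linear demand, the Cournot–Nash equilibrium is known to be the only correlated equilibrium. We show that this fails with concave demand: already with three firms, private recommendations can raise the expected price and every firm's profit. Uniqueness does hold, for every concave demand and all convex costs, if the Nash market shares satisfy $\sum_i 1/s_i\le (n+2)^2$. This condition is exact when no firm is dominant, and its constant is optimal for every $n\ge5$. With inactive potential entrants and a steep drop in demand at high output, correlated equilibria can approximate full collusion.

## 1. Introduction

Firms take production advice from trade associations and shared software, and many leave decisions to learning algorithms. These practices correlate the behavior of rivals without binding any of them. Can advice alone raise the price in a market that meets only once? Does the answer depend on how unequal the firms are? Can advice deliver the monopoly profit?

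The outcomes that advice can sustain are the correlated equilibria (Aumann, 1974). For Cournot competition with linear demand and costs, Liu (1996) proved that the Nash equilibrium is the only one. We ask whether this extends to concave demand and convex costs, the standard assumptions under which the Nash equilibrium is unique. To our knowledge, this question has remained open. We give three answers.

First, uniqueness fails for every number of firms $n\ge3$ (Proposition 1). In our examples, marginal costs are constant, the slope of demand is almost constant, and a correlated equilibrium makes every firm strictly better off.

Second, the failure is governed by a statistic of the Nash market shares $s_1,\dots,s_n$,
$$I(s)=\sum_{i=1}^n\frac1{s_i}.$$
It equals $n^2$ for equal shares and is larger otherwise. If $I(s)\le(n+2)^2$, the correlated equilibrium is unique whatever the concave demand and convex costs (Theorem 1). If $I(s)>(n+2)^2$ and no share exceeds $7/(4(n+2))$, some market with these shares has a collusive correlated equilibrium (Theorem 2).

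Third, the departure from Nash play can be large. Take any market and any price between the Nash price and the choke price. We can add high-cost firms and steepen demand at arbitrarily remote outputs, leaving the Nash equilibrium unchanged, so that a correlated equilibrium yields the chosen price with probability close to one (Theorem 3).

**Related Literature.** The closest work is Liu (1996) and its extension beyond the linear model by Yi (1997). Neyman (1997) derives uniqueness from a strictly concave potential, and Ui (2008) from strict monotonicity of the weighted payoff gradient. Even-Dar, Mansour, and Nadav (2009), Nadav and Piliouras (2010), and Sandomirskiy and Wincelberg (2026) study no-regret play and coarse correlated equilibria, with Cournot applications that have linear demand. Duopoly is covered by dominance solvability (Milgrom and Roberts, 1990). Our condition involves market shares alone, allows arbitrary concavity of demand, and comes with a converse.

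Uniqueness matters beyond mediation. It characterizes strong robustness to incomplete information (Einy, Haimanko, and Lagziel, 2022). It also determines the long-run outcome of learning without swap regret (Foster and Vohra, 1997; Hart and Mas-Colell, 2000), a property that Hartline, Long, and Zhang (2024) propose as a test of non-collusion. Shi and Zhang (2019) state that all no-regret play converges to the Nash equilibrium under concave demand. Our examples contradict that statement (Section 7).

Multipliers on obedience constraints go back to Hart and Schmeidler (1989) and Myerson (1997). We use their first-order form, in which each player's marginal payoff is weighted by a function of that player's own action. This form of weak duality was developed by Kolotilin (2018) for one receiver and by Smolin and Yamashita (2022) for games. Our converse uses a coupling theorem of Wang and Wang (2016).

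## 2. Market Game

**Payoffs.** Each of $n\ge2$ firms chooses an output $q_i\ge0$. With $Q=\sum_iq_i$, firm $i$ earns
$$u_i(q)=q_iP(Q)-C_i(q_i).$$
A *market* is such a game satisfying the following assumption.

**Assumption 1** (Concave Demand and Convex Costs). The function $P:\mathbb R_+\to\mathbb R$ is continuously differentiable, concave, and strictly decreasing. Each $C_i$ is continuously differentiable and convex, with $C_i(0)=0$. Moreover, $P(0)>\min_iC_i'(0)$.

Prices are not truncated at zero; Section 7 discusses truncation. Write $t(Q)=-P'(Q)$, which is nondecreasing and is positive for $Q>0$. The marginal profit
$$m_i(q)=P(Q)-t(Q)q_i-C_i'(q_i)$$
is strictly decreasing in $q_i$. Fix $R$ with $P(R)<\min_iC_i'(0)$. Outputs above $R$ are strictly dominated by zero.

**Nash Equilibrium.** For $\tau>0$, let $r_i(p,\tau)$ maximize $py-\tau y^2/2-C_i(y)$ over $y\ge0$, and let $r=\sum_ir_i$. These functions are continuous, nondecreasing in $p$, and nonincreasing in $\tau$.

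A profile is a pure Nash equilibrium exactly when $Q>0$ and $q_i=r_i(P(Q),t(Q))$ for all $i$. The map $Q\mapsto r(P(Q),t(Q))$ is continuous, nonincreasing, and positive near zero, so it has a unique fixed point $Q^*$. There is therefore exactly one pure Nash equilibrium $x$ (cf. Szidarovszky and Yakowitz, 1977), which we call *the* Nash equilibrium. We write
$$s_i=x_i/Q^*,\qquad d_i=q_i-x_i,\qquad D=Q-Q^*.$$

**Correlated Equilibrium.** A mediator draws $q$ from a distribution $\pi$ and privately recommends $q_i$ to firm $i$.

**Definition 1** (Correlated Equilibrium). The distribution $\pi$ is a *correlated equilibrium* if almost every recommendation maximizes its recipient's conditional expected profit. It is *collusive* if the expected price and every firm's expected profit strictly exceed their Nash levels.

Profits are concave in own output. Hence $\pi$ is a correlated equilibrium if and only if it is supported on $[0,R]^n$ and, almost surely for each $i$,
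$$\mathbb E[m_i(q)\mid q_i]\le0,\quad\text{with equality if }q_i>0.\tag{1}$$

We call a vector of positive shares *safe* if, in every market with these Nash shares, the Nash equilibrium is the only correlated equilibrium.

## 3. Solution Method

We use one tool to prove uniqueness and another to disprove it. The first follows from (1) by iterated expectations.

**Lemma 1** (Multipliers). *If each $\lambda_i:\mathbb R_+\to\mathbb R$ is continuous and $\lambda_i(0)\le0$, then every correlated equilibrium satisfies*
$$\mathbb E\Big[\sum_i\lambda_i(q_i)m_i(q)\Big]\ge0.$$

For the second tool, consider constant marginal costs and a demand that has slope $-1$ up to $Q^*$ and steepens just beyond it. Displace $x$ slightly in a direction $v$, and write $\bar v=\sum_jv_j$. To leading order, firm $i$'s marginal profit is then a positive multiple of $-g_i(v)$, where
$$g_i(v)=\begin{cases}v_i+\bar v,&\bar v<0,\\ x_i,&\bar v>0.\end{cases}$$
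We look for a mixture of displacements under which every displaced firm wants to move farther from its Nash output.

**Definition 2** (Pattern). A *pattern* for $x\in\mathbb R^n_{++}$ is a finite set of vectors $v\in\mathbb R^n$ with weights $w(v)>0$, such that every $\bar v$ is nonzero, some $\bar v$ is positive, and
$$a\sum_{v:\,v_i=a}w(v)g_i(v)<0\tag{2}$$
for every firm $i$ and every nonzero value $a$ taken by $v_i$.

Call a market *$\kappa$-linear* if its marginal costs are constant and its demand is infinitely differentiable with $1\le t\le1+\kappa$.

**Lemma 2** (Completion). *Suppose that $x$ has a pattern and that $x_i/\sum_jx_j<2/(n+1)$ for all $i$. Then, for every $\kappa>0$, some $\kappa$-linear market with Nash equilibrium $x$ has a finitely supported collusive correlated equilibrium.*

The proof is in Appendix A.1. The bound on shares is needed only to make every firm gain.

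**Proposition 1** (Failure of Uniqueness). *Let $n\ge3$, $0<z<1/153$, and $\kappa>0$. Some $\kappa$-linear market with Nash equilibrium $(1,\dots,1,z)$ has a collusive correlated equilibrium.*

*Proof.* Displace only firms $1$, $2$, and $n$, as follows.

| $(v_1,v_2,v_n)$ | $\bar v$ | Weight of each vector |
|---|---|---|
| $(-7,-7,6)$ | $-8$ | $1$ |
| $(-7,2,6)$, $(2,-7,6)$ | $1$ | $16$ |
| $(2,-5,0)$, $(-5,2,0)$ | $-3$ | $17$ |
| $(-5,0,6)$, $(0,-5,6)$ | $1$ | $137$ |

For firms 1 and 2, the sum in (2) is $-15+16=1$ at $a=-7$, $16-17=-1$ at $a=2$, and $-136+137=1$ at $a=-5$. For firm $n$, it is $-2+306z<0$ at $a=6$. This is a pattern. Since $1/(n-1+z)<2/(n+1)$, Lemma 2 applies. ∎

## 4. Active Firms: Uniqueness

The preceding example relies on unequal firms. We now show that some inequality is necessary.

**Theorem 1** (Uniqueness under Limited Asymmetry). *Every vector of positive shares with $I(s)\le(n+2)^2$ is safe.*

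*Proof.* Choose the unit of output so that $\sum_ix_i=\sum_i1/x_i$. Both sums then equal $\sqrt{I(s)}$. Choose the unit of money so that $t(Q^*)=1$. With $f(y)=(1-y)^2/(4y)$, the hypothesis becomes
$$\sum_if(x_i)=\frac{\sqrt{I(s)}-n}{2}\le1.\tag{3}$$

Define the multipliers
$$\lambda_i(q_i)=\frac{q_i-x_i}{\omega_i},\qquad \omega_i=\operatorname{median}\{q_i,x_i,1\}>0,$$
and set
$$U_i=\lambda_i(\omega_i-x_i),\qquad V_i=\lambda_i(q_i-\omega_i),\qquad W_i=\lambda_i(1-\omega_i),$$
where $\lambda_i$ abbreviates $\lambda_i(q_i)$. Let $U,V,W$ be the sums over $i$. Because $\omega_i$ lies between $x_i$ and $q_i$, we have $U_i,V_i\ge0$.

If $W_i\ne0$, one of two cases occurs.

- If $q_i$ lies strictly between $x_i$ and $1$, then $\omega_i=q_i$, $W_i>0$, and $W_i^2=4f(q_i)U_i\le4f(x_i)U_i$.
- If $x_i$ lies strictly between $q_i$ and $1$, then $\omega_i=x_i$, $W_i<0$, and $W_i^2=4f(x_i)V_i$.

The Cauchy–Schwarz inequality and (3) therefore give
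$$-2\sqrt V\le W\le2\sqrt U.\tag{4}$$

Write $t=t(Q)$ and $P(Q)-P(Q^*)=-\bar tD$, with $\bar t=1$ if $D=0$. By concavity, $1\le\bar t\le t$ when $D\ge0$, and $0\le t\le\bar t\le1$ when $D\le0$. The Nash condition $P(Q^*)-C_i'(x_i)=x_i$ yields
$$-m_i(q)=\bar tD+tq_i-x_i+\big[C_i'(q_i)-C_i'(x_i)\big].\tag{5}$$
The product of the bracket with $\lambda_i$ is nonnegative. Also,
$$\sum_i\lambda_i=D+W,\qquad\sum_i\lambda_iq_i=D+V,\qquad\sum_i\lambda_ix_i=D-U.$$
Consequently,
$$-\sum_i\lambda_im_i\ \ge\ (t-1)D+\big[\bar t(D^2+DW)+U+tV\big].$$
By (4), the last bracket is at least $\bar t(D-\sqrt V)^2$ when $D\ge0$, and at least $\bar t(|D|-\sqrt U)^2$ when $D\le0$. Thus, at every profile,
$$-\sum_i\lambda_im_i\ge(t-1)D\ge0.$$

By Lemma 1, every correlated equilibrium has $(t-1)D=0$ almost surely. Hence $t=\bar t=1$ almost surely, and (5) gives
$$-\sum_id_im_i\ge D^2+\sum_id_i^2.$$
Applying Lemma 1 again, now with the multipliers $q_i-x_i$, shows that $q=x$ almost surely. ∎

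## 5. Active Firms: Multiplicity

To see why $(n+2)^2$ is the right constant, consider a displacement $-\alpha$ with $\sum_i\alpha_i=1$. It lowers total output and gives firm $i$ a marginal profit proportional to $1+\alpha_i$. The mediator can offset this incentive by making the same recommendation at profiles where demand is steep. Steepness hurts a firm in proportion to its share, so the required frequency is proportional to $(1+\alpha_i)/s_i$.

These profiles must have total output above $Q^*$, which requires
$$\sum_i\frac{\alpha_i(1+\alpha_i)}{s_i}<0.$$
The minimum of the left side subject to $\sum_i\alpha_i=1$ is $\big((n+2)^2-I(s)\big)/4$.

This calculation controls total output only on average. Appendix A.2 arranges the recommendations so that it exceeds $Q^*$ at each of these profiles. That step uses the absence of a dominant firm, in the sense that
$$\max_is_i\le\frac{7}{4(n+2)}.\tag{6}$$

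**Theorem 2** (Collusion above the Threshold). *Let positive shares $s$ satisfy (6) and $I(s)>(n+2)^2$. For every $\kappa>0$, some $\kappa$-linear market with Nash shares $s$ has a finitely supported collusive correlated equilibrium.*

**Corollary 1** (Exact Threshold). *Positive shares satisfying (6) are safe if and only if $I(s)\le(n+2)^2$. For every $n\ge5$, the constant in Theorem 1 cannot be increased.*

*Proof.* The first claim combines Theorems 1 and 2. For $n\ge5$, shares proportional to $(1,\dots,1,z)$ with $z\in(0,1]$ satisfy (6), because $1/(n-1)\le7/(4(n+2))$. Along this family, $I(s)$ takes every value in $[n^2,\infty)$. ∎

Nash shares are proportional to the markups $P(Q^*)-C_i'(x_i)$. Let $\rho$ be the ratio of the largest markup to the smallest.

**Corollary 2** (Markup Dispersion). *Positive shares are safe whenever*
$$\rho\le\rho_n=\left(\frac{\sqrt{n+1}+1}{\sqrt{n+1}-1}\right)^2.$$
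*For every even $n\ge14$, this bound cannot be increased.*

*Proof.* The Kantorovich inequality gives $I(s)\le n^2(\rho+1)^2/(4\rho)$, with equality when half the firms have the largest share and half the smallest. The right side increases in $\rho\ge1$ and equals $(n+2)^2$ at $\rho_n$. In the equality case with $\rho=\rho_n$, we have $(n+2)\max_is_i=\sqrt{\rho_n}$, which is below $7/4$ for $n\ge14$. Theorem 2 therefore applies when $\rho$ is slightly larger. ∎

Three firms are safe up to a markup ratio of nine. In contrast, $\rho_n=1+4/\sqrt n+O(1/n)$, so the dispersion that can be tolerated vanishes in large markets.

## 6. Inactive Firms: Full Collusion

The equilibria of Lemma 2 stay close to the Nash profile, and their gains may be small. Firms that produce nothing in the Nash equilibrium allow much larger effects.

**Theorem 3** (Any Higher Price). *Fix a market, a target $Q^\circ\in(0,Q^*)$, and a level $\bar Q>Q^*$. For every $\varepsilon>0$, one can change demand only above $\bar Q$ and add finitely many entrants with a common constant marginal cost, preserving Assumption 1, so that:*

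1. *the Nash outputs of the original firms are unchanged, and those of the entrants are zero;*
2. *a finitely supported correlated equilibrium puts probability at least $1-\varepsilon$ on a profile in which the entrants produce nothing and the original firms produce $Q^\circ$ in total.*

*Outputs and prices in the support are bounded uniformly in $\varepsilon$. Identical original firms receive identical recommendations.*

The construction is in Appendix A.3. With small probability, the mediator brings in enough entrants to create a glut at which demand is very steep. This possibility barely affects expected profits, but it makes expansion unattractive to the original firms. An entrant obeys a recommendation to produce because it cannot tell the glut from another rare event, in which the original firms cut back and the price exceeds its cost.

If the original firms are identical, take $Q^\circ$ to be the output that maximizes their joint profit. Their expected joint profit then approaches the cartel profit. With linear demand and constant marginal cost, this is $(n+1)^2/(4n)$ times their Nash profit. Taking $Q^\circ$ near zero instead destroys almost all surplus, although the Nash equilibrium of this linear market loses only the fraction $1/(n+1)^2$.

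## 7. Extensions

**Nonnegative Prices.** Suppose that marginal costs are positive and $P(nR)\ge0$. Replacing $P$ by $\max\{P,0\}$ leaves payoffs on $[0,R]^n$ unchanged, and outputs above $R$ remain dominated. The equilibria are therefore the same.

Adding a large constant to $P$ and to all marginal costs ensures these conditions without changing the game. All our constructions thus have versions with nonnegative prices. Theorem 1 applies to truncated demand under the same conditions. We make no uniqueness claim when undominated outputs can reach the price floor.

**Learning.** Let firms repeatedly choose outputs in $[0,R]$. Say that play has *no swap regret* if, for each firm and each continuous map from $[0,R]$ to itself, the average gain from applying that map to the firm's past outputs has nonpositive upper limit.

Under the condition of Theorem 1, the empirical distribution of such play converges to the point mass at $x$. Indeed, take any weak limit point and apply the maps $q_i\mapsto q_i-\eta\lambda_i(q_i)$ for small $\eta>0$, using either family of multipliers from that proof. Dividing the gain by $\eta$ and letting $\eta\to0$ gives the two instances of Lemma 1 that the proof needs.

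Conversely, any sequence in the support of a finitely supported correlated equilibrium, with frequencies converging to that equilibrium, has no swap regret. In the markets constructed above, a regret test therefore does not rule out collusive outcomes.

## 8. Conclusion

Concave demand and convex costs ensure a unique Cournot–Nash equilibrium but not a unique correlated equilibrium. Limited asymmetry restores uniqueness, and $\sum_i1/s_i\le(n+2)^2$ is the exact condition on shares when no firm is dominant. With inactive firms, advice alone can approximate a cartel.

We have not classified all share vectors that exceed the threshold and violate (6). In particular, the best constants for three and four firms remain undetermined, although Proposition 1 shows that they are finite.

## A. Appendix

### A.1 Details Omitted in Section 3

**Proof of Lemma 2.**

*Step 1: The market.* Let $\delta$ be the smallest positive value of $\bar v$ in the pattern. Choose a smooth nondecreasing function $h$ equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Put $Q^*=\sum_ix_i$ and $D=Q-Q^*$. For $\varepsilon>0$ and $p^*>\max_ix_i$, define
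$$\varphi(D)=\kappa\int_0^Dh(y/\varepsilon)\,dy,\qquad P(Q)=p^*-D-\varphi(D),\qquad C_i(q_i)=(p^*-x_i)q_i.$$
This market is $\kappa$-linear, and
$$m_i(q)=-d_i-D-\varphi(D)-\varphi'(D)q_i.\tag{7}$$
Its Nash equilibrium is $x$, with price $p^*$ and profits $x_i^2$.

At $q=x+\varepsilon v$, we have $m_i=-\varepsilon g_i(v)$ if $\bar v<0$, and $m_i=-\kappa g_i(v)+O(\varepsilon)$ if $\bar v>0$. Set $\tilde w(v)=w(v)/\varepsilon$ in the first case and $\tilde w(v)=w(v)/\kappa$ in the second. By (2), we can fix $\varepsilon$ so small that all these profiles are positive and
$$a\sum_{v:\,v_i=a}\tilde w(v)\,m_i(x+\varepsilon v)>0\tag{8}$$
for every $i$ and every nonzero value $a$ of $v_i$.

*Step 2: Obedience of displaced firms.* For $b$ near $x$, let $q(v,b)$ have coordinate $x_i+\varepsilon v_i$ when $v_i\ne0$ and coordinate $b_i$ when $v_i=0$. Define
$$M_{ia}(b)=\sum_{v:\,v_i=a}\tilde w(v)\,m_i(q(v,b)).$$
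By (8), $M_{ia}(b)$ has the sign of $a$ for $b$ near $x$. Let $e_i$ be the $i$th unit vector. Then $m_i(q(ae_i,b))$ has the opposite sign, because $m_i$ vanishes at $x$ and strictly decreases in $q_i$.

For each pair $(i,a)$, add the vector $ae_i$ with the positive weight
$$-M_{ia}(b)\big/m_i(q(ae_i,b)).$$
Together with $\tilde w$, this gives a finite measure $\mu_b$ on vectors, depending smoothly on $b$. Each added vector displaces only one firm. Hence
$$\sum_{v:\,v_i=a}\mu_b(v)\,m_i(q(v,b))=0\qquad\text{for all }i\text{ and all }a\ne0.$$

*Step 3: Obedience of the other firms.* Let
$$G_i(b)=\sum_{v:\,v_i=0}\mu_b(v)\,m_i(q(v,b)),$$
and consider the system $m_i(b)+\eta G_i(b)=0$ for $i=1,\dots,n$. It holds at $(b,\eta)=(x,0)$, where its Jacobian in $b$ is the invertible matrix $-(\mathrm{Id}+\mathbf 1\mathbf 1^{\top})$. By the implicit function theorem, it has a solution $b$ near $x$ for every small $\eta>0$.

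Put weight $1$ on the profile $b$ and weight $\eta\mu_b(v)$ on each $q(v,b)$, and normalize. The resulting distribution satisfies (1) with equality at every recommendation, so it is a correlated equilibrium. Because some $\bar v$ is positive, $\mathbb E[\varphi'(D)]>0$ for small $\eta$.

*Step 4: Price and profits.* Let $\Delta=\mathbb E[P(Q)]-p^*=-\mathbb E[D+\varphi]$. Taking expectations in (7) gives
$$\mathbb E[d_i]=\Delta-\mathbb E[\varphi'q_i].$$
Sum over $i$ and use $\varphi(D)\le\varphi'(D)D$ to obtain
$$(n+1)\Delta=\mathbb E[\varphi'Q-\varphi]\ge Q^*\,\mathbb E[\varphi']>0.$$
Next, $\mathbb E[q_im_i]=0$ implies $\mathbb E[u_i]=\mathbb E[(1+\varphi')q_i^2]$. Therefore,
$$\mathbb E[u_i]-x_i^2=2x_i\Delta-x_i^2\,\mathbb E[\varphi']+\mathbb E[(1+\varphi')d_i^2]\ \ge\ x_i\Big(\frac{2Q^*}{n+1}-x_i\Big)\mathbb E[\varphi']>0.\qquad∎$$

### A.2 Details Omitted in Section 5

We use the following theorem of Wang and Wang (2016) on monotone densities. Suppose finitely many distributions have supports $[0,\ell_i]$, nonincreasing densities on those supports, and means $\mu_i$. If
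$$\max_i\ell_i\le\sum_i\mu_i\le\sum_i\ell_i-\max_i\ell_i,$$
then there are random variables with these distributions whose sum is constant. The second inequality follows from the first, since $\mu_i\le\ell_i/2$.

**Lemma 3** (Uniform Sums). *Let $\ell_i>0$ and $\theta_i\in(0,1]$ satisfy $L=\sum_i\theta_i\ell_i\ge\max_i\ell_i$. There are random variables $S_i$, with laws $(1-\theta_i)\delta_0+\theta_i\,\mathrm{Unif}[0,1]$, such that $\sum_i\ell_iS_i$ is uniform on $[0,L]$.*

*Proof.* Replace each atom $\delta_0$ by $\mathrm{Unif}[0,\zeta]$, where $0<\zeta<1$. Apply the cited theorem to the laws of the $\ell_iS_i$ and one additional uniform law on $[0,L]$. The largest support has length $L$, and the means sum to at least $L$, so a coupling with constant sum exists. As $\zeta\to0$, this constant tends to $L$. Any weak limit point of the couplings has the required property. ∎

**Proof of Theorem 2.** Set $x_i=(n+2)s_i$. Condition (6) implies $s_i<2/(n+1)$, so by Lemma 2 it suffices to find a pattern for $x$.

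*Step 1: Frequencies.* Let $\alpha_i=(x_i-1)/2$ and $\gamma_i=1+1/x_i$. Then
$$\sum_i\alpha_i=1,\qquad 2(1+\alpha_i)=x_i\gamma_i,\qquad\sum_i\gamma_i\alpha_i=\frac{(n+2)^2-I(s)}{2(n+2)}<0.\tag{9}$$
Call firm $i$ *large* if $\alpha_i>0$ and *small* if $\alpha_i<0$. By (9), both kinds exist. Let firm $n$ have the smallest share, and put $b=-\alpha_n\in(0,1/2)$. For small firms, set $\theta_j=\gamma_j/\gamma_n\le1$. Define
$$A=\sum_{\text{large}}\alpha_i,\qquad L_0=\sum_{\text{large}}\frac{\gamma_i}{\gamma_n}\alpha_i,\qquad L'=\sum_{\text{small}}\theta_j|\alpha_j|.$$
By (9), $L_0<L'<A$ and $A\ge1+b$. Since $\theta_n=1$, also $L'\ge b$.

We claim that $L'>\max_i\alpha_i$. Condition (6) gives $\alpha_i\le3/8$ and $\gamma_i\ge11/7$. If $b>3/8$, the claim follows from $L'\ge b$. Otherwise, using $\gamma_n=(2-2b)/(1-2b)$,
$$L'>L_0\ge\frac{11}{7}\cdot\frac{1+b}{\gamma_n}=\frac{11}{14}\Big(1-\frac{2b^2}{1-b}\Big)\ge\frac{121}{280}>\frac38.$$

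For large firms, set $\theta_i=(1-\xi)\gamma_i/\gamma_n+\xi$. Choose $\xi\in(0,1)$ so that
$$L=\sum_{\text{large}}\theta_i\alpha_i=(1-\xi)L_0+\xi A$$
lies strictly between $\max\{L_0,\max_i\alpha_i\}$ and $L'$. For $c$ slightly above $1/\gamma_n$, we then have
$$\theta_i>c\gamma_i\ \text{ for large firms},\qquad\theta_j<c\gamma_j\ \text{ for small firms}.\tag{10}$$

*Step 2: Vectors with positive sum.* Apply Lemma 3 separately to the large and the small firms, and join the two couplings along their normalized sums. This gives a uniform variable $Z$ on $[0,1]$ such that
$$\sum_{\text{large}}\alpha_iS_i=LZ,\qquad\sum_{\text{small}}|\alpha_j|S_j=L'Z.$$
For a large integer $K$, put $S_i'=\lceil KS_i\rceil/K$ and $v_i=-\alpha_iS_i'$. Set $v_i=0$ if $\alpha_i=0$. Then
$$\bar v\ge(L'-L)Z-A/K.$$
Thus $\bar v>0$ outside the event $\{Z\le B/K\}$, where $B=A/(L'-L)$.

On that event, redraw $S_n'$ uniformly from the multiples of $1/K$ in $[1/2,1]$, and update $v_n$. This gives $\bar v\ge b/2-(LB+A)/K$, which is positive for large $K$. Now $v$ takes finitely many values, all with positive sum. For $k=1,\dots,K$ and $\alpha_i\ne0$,
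$$\Pr[S_i'=k/K]=\frac{\theta_i}{K}\quad(i\ne n),\qquad\Pr[S_n'=k/K]\le\frac{\theta_n}{K}+\frac{2B}{K^2}.\tag{11}$$

*Step 3: The pattern.* Weight each value of $v$ by its probability. For each $k=1,\dots,K$, add the vector $-(k/K)\alpha$, whose sum is $-k/K$, with weight $2c/k$.

The nonzero values of coordinate $i$ are $a=-\alpha_ik/K$. By (9), the corresponding sum in (2) is
$$x_i\Big(\Pr[S_i'=k/K]-\frac{c\gamma_i}{K}\Big).$$
For large $K$, (10) and (11) make this positive for large firms, where $a<0$, and negative for small firms, where $a>0$. Hence (2) holds. ∎

### A.3 Details Omitted in Section 6

**Proof of Theorem 3.**

*Step 1: The enlarged market.* Let $z=Q^\circ/3$. Fix an integer $K\ge1$ with $\hat Q=(K+3)z>\bar Q$, and a cost $c\in(P(3z),P(2z))$. For a large integer $J>t(\hat Q)$, add $(K+2)J$ entrants with marginal cost $c$. Put $\zeta=\min\{1/J,\hat Q-\bar Q\}$ and replace demand by
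$$\tilde P(Q)=P(Q)-\frac{J-t(\hat Q)}{2\zeta}\big((Q-\hat Q+\zeta)^+\big)^2.$$
Assumption 1 continues to hold, and $\tilde P=P$ on $[0,\bar Q]$. At $\hat Q$, the slope is $-J$ and the price $\hat p=\tilde P(\hat Q)$ lies in $[P(\hat Q)-1/2,\,P(\hat Q)]$. Since $c>P(Q^*)$, the original Nash profile, with zero outputs for entrants, is the Nash equilibrium.

*Step 2: Recommendations.* The mediator selects one of four events, grouped into two regimes.

| Event | Probability | Output of original firms | Active entrants | Total output |
|---|---|---|---|---|
| Regime 0, normal | $(1-\eta)(1-\beta_0)$ | $3z$ | $0$ | $3z$ |
| Regime 0, glut | $(1-\eta)\beta_0$ | $3z$ | $KJ$ | $\hat Q$ |
| Regime 1, normal | $\eta(1-\beta_1)$ | $z$ | $J$ | $2z$ |
| Regime 1, glut | $\eta\beta_1$ | $z$ | $(K+2)J$ | $\hat Q$ |

The active entrants form a uniformly random subset of the stated size. Each produces $z/J$, and the others produce nothing. An original firm's recommendation depends only on the regime.

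*Step 3: Obedience of the original firms.* Write $(X_0,Q_0)=(3z,3z)$ and $(X_1,Q_1)=(z,2z)$. If the glut has conditional probability $\beta$ in regime $j$, the expected price and absolute slope in that regime are
$$p_j(\beta)=(1-\beta)P(Q_j)+\beta\hat p,\qquad\tau_j(\beta)=(1-\beta)t(Q_j)+\beta J.$$
At $\beta=0$, we have $r(p_j,\tau_j)\ge Q^*>X_j$, because $Q_j<Q^*$.

Let $B=\sum_{i\le n}(P(0)-C_i'(0))^+$. Since $r(p_j,\tau_j)\le B/\tau_j$, at $\beta=B/(zJ)$ we have $r(p_j,\tau_j)\le z\le X_j$. For large $J$, continuity therefore gives $\beta_j\in(0,B/(zJ)]$ with
$$r(p_j(\beta_j),\tau_j(\beta_j))=X_j.$$
In regime $j$, recommend $r_i(p_j(\beta_j),\tau_j(\beta_j))$ to original firm $i$. These outputs have the total shown in the table. They satisfy (1) conditional on each regime, and hence conditional on each recommendation.

*Step 4: Obedience of the entrants.* An active entrant's marginal profit is
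$$G=P(2z)-c-t(2z)z/J$$
in the normal event of regime 1. In either glut it is $-\Lambda$, where $\Lambda=c-\hat p+z>0$. As $J\to\infty$, $G$ tends to a positive limit and $\Lambda$ stays bounded.

An entrant is active with probabilities $0$, $K/(K+2)$, $1/(K+2)$, and $1$ in the four events. Condition (1) at output $z/J$ is therefore
$$\eta(1-\beta_1)G=\Lambda\big[(1-\eta)\beta_0K+\eta\beta_1(K+2)\big].$$
It is solved by
$$\eta=\frac{\Lambda K\beta_0}{(1-\beta_1)G+\Lambda K\beta_0-\Lambda(K+2)\beta_1},$$
which is positive for large $J$ and is $O(1/J)$.

The first event thus has probability $1-O(1/J)$, and all outputs and prices in the support remain bounded. Conditional on a recommendation of zero, an entrant's expected marginal profit tends to $P(3z)-c<0$. For large $J$, condition (1) holds at every recommendation, and the first event has probability at least $1-\varepsilon$. ∎
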